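\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2cm]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\dlin}{d^{\mathrm{lin}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{Non-linear graph codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of graphs on $n$ vertices is an $H$-code if the symmetric difference of two members is never a copy of $H$. Alon asked whether $H$-codes must have vanishing density when $H$ has an even number of edges. This is known for linear codes, but it is open in general even for $H=K_4$. We prove it, for every such $H$, for all codes defined by any number of polynomial equations of bounded degree. We also show that linear graph codes can be far from optimal. When all cliques are forbidden, the best linear codes have density $2^{-\lfloor n/2\rfloor}$, and we construct non-linear codes of density $2^{-n/3-o(n)}$.
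\end{abstract}

\maketitle

\section{Introduction}

We identify a graph on $[n]$ with the indicator vector of its edge set and write $\F_2^{K_n}$ for the resulting vector space, so that $G+G'$ is the symmetric difference of $G$ and $G'$. A \emph{copy} of $H$ is a graph on $[n]$ that is isomorphic to $H$ up to isolated vertices. A set $\calC\subset\F_2^{K_n}$ is an \emph{$H$-code} if no two of its elements add up to a copy of $H$. Following Alon \cite{alon}, we write $d_H(n)$ for the largest density $|\calC|/2^{\binom n2}$ of an $H$-code, and $\dlin_H(n)$ for the largest density of an $H$-code that is a subspace.

If $H$ has an odd number of edges, a single parity check gives an $H$-code of density $1/2$. The central problem about graph codes is whether dense codes can exist for any other reason.

\begin{question}[Alon \cite{alon}]\label{q:alon}
Is $d_H(n)=o(1)$ for every graph $H$ with an even number of edges?
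\end{question}

The answer is positive for several classes of graphs, among them stars, matchings and complete bipartite graphs \cite{alon,bshouty,clv}, and de Rancourt, Dodos and Tyros \cite{drt} have established uniformity properties of extremal codes. The case $H=K_4$, however, is open. Any decay in this case must be slow, since Versteegen \cite{versteegen} showed that $\dlin_{K_4}(n)\geq\exp(-O(\sqrt{\log n}))$. Zhang \cite{zhang} recently obtained a lower bound of the form $n^{-o(1)}$ for every fixed clique.

The main evidence for a positive answer in general comes from linear codes. Alon deduced from Ramsey's theorem that $\dlin_H(n)=o(1)$ whenever $H$ has an even number of edges, and Versteegen sharpened this to $\dlin_H(n)=O(1/\log n)$. These arguments rely on the fact that a linear function changes by the same amount wherever a given copy of $H$ is added. They do not exclude dense codes defined by equations of higher degree, for instance by prescribing the parities of some weighted subgraph counts.

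Our main result excludes all such codes. A \emph{variety of degree $s$} is the set of common zeros in $\F_2^{K_n}$ of a collection of polynomials over $\F_2$ of degree at most $s$ in the edge variables. The number of polynomials is not restricted. Let $d^{(s)}_H(n)$ be the largest density of an $H$-code that is a variety of degree $s$. Then
\[
\dlin_H(n)=d_H^{(1)}(n)\leq d_H^{(2)}(n)\leq d_H^{(3)}(n)\leq\dots\leq d_H(n),
\]
and $d^{(s)}_H(n)=d_H(n)$ once $s\geq\binom n2$.

\begin{theorem}\label{thm:main}
For every graph $H$ with an even number of edges and every $s\in\N$, we have $d^{(s)}_H(n)=o(1)$.
\end{theorem}

We derive Theorem \ref{thm:main} from a recurrence theorem that is not tied to characteristic two. In its statement, the edge variables take the real values $0$ and $1$, and $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{theorem}\label{thm:recurrence}
Let $H$ be a graph with an even number of edges, let $s,m\in\N$ and $\e>0$, and let $n$ be sufficiently large in terms of these. Let $P_1,\dots,P_m$ be real polynomials of degree at most $s$ in the edge variables. Then for every graph $G_0$ on $[n]$, there are graphs $G$ and $G'$ on $[n]$ such that $G+G'$ is a copy of $H$ and
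\[
\|P_i(G)-P_i(G_0)\|<\e\quad\text{and}\quad\|P_i(G')-P_i(G_0)\|<\e\qquad\text{for all }i\in[m].
\]
\end{theorem}

In other words, no $H$-code contains a polynomial Bohr set of bounded complexity. In particular, no $H$-code contains a non-empty level set of a polynomial map of bounded degree into an abelian group of bounded size.

It is natural to wonder whether non-linear codes ever do better than linear ones, and Versteegen \cite{versteegen} asked whether $d_H(n)$ and $\dlin_H(n)$ are asymptotically equal. In Section \ref{sec:concluding}, we observe that they can differ by a factor of $2-o(1)$. Our second result gives a much larger gap for the family $\calK$ of all cliques with at least two vertices. This family is of special interest because of its connection with the density polynomial Hales--Jewett conjecture \cite{gowers}. We define $d_\calK(n)$ and $\dlin_\calK(n)$ by forbidding all members of $\calK$ at once. Alon \cite{alon} proved that
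\begin{equation}\label{eq:alon-cliques}
\dlin_\calK(n)=2^{-\lfloor n/2\rfloor},
\end{equation}
and we are not aware of a better lower bound for $d_\calK(n)$ in the literature.

\begin{theorem}\label{thm:cliques}
We have $d_\calK(n)\geq 2^{-n/3-O(\sqrt n\log n)}$. In particular, $d_\calK(n)/\dlin_\calK(n)$ grows exponentially.
\end{theorem}

We do not settle Question \ref{q:alon} itself, as our argument needs a bound on the degree.

The article is organized as follows. Section \ref{sec:signed} contains the main construction, which uses graphs in which some vertices have multiplicity $-1$. In Section \ref{sec:algebraic}, we use it to prove Theorems \ref{thm:recurrence} and \ref{thm:main}. We prove Theorem \ref{thm:cliques} in Section \ref{sec:cliques} and discuss some open problems in Section \ref{sec:concluding}.

\section{Signed graphs}\label{sec:signed}

All graphs in this section, apart from $H$, have linearly ordered vertex sets. A \emph{pattern} is an ordered graph with at least one edge and no isolated vertices. For a pattern $F$, let $t(F,G)$ be the number of increasing maps $V(F)\to V(G)$ that send edges to edges.

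By Ramsey's theorem, on a suitable set of vertices, a polynomial of bounded degree is essentially a linear combination of the functions $t(F,\cdot)$. We therefore look for two graphs that differ by a copy of $H$ and whose pattern counts are all under control.

\begin{proposition}\label{prop:counts}
Let $H$ be a graph with an even number of edges. There are ordered graphs $G_k$ and $G_k'$ for $k\geq1$, each pair on a common vertex set, with the following properties. The graph $G_k+G_k'$ is a copy of $H$, and for every pattern $F$, both $t(F,G_k)$ and $t(F,G_k')$ are polynomials in $k$ with zero constant term.
\end{proposition}

Note that the difference between the two graphs must be $H$ itself for every $k$. Thus, while we may blow up auxiliary vertices, we may not blow up the vertices of $H$. The idea is to place next to a vertex of $H$ a class of $k-1$ further vertices, which it joins as a twin in one of the two graphs. The resulting class of $k$ twins disappears when we set $k=0$.

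A \emph{signed graph} is an ordered graph in which each vertex is declared either \emph{positive} or \emph{negative}. For a signed graph $\Gamma$ and $k\geq1$, let $\Gamma[k]$ be the ordered graph obtained by replacing each negative vertex with an interval of $k-1$ pairwise non-adjacent copies of itself. A \emph{cancellation} is the deletion of two vertices that are consecutive in the order, have opposite signs, and have the same neighbourhood. In particular, these two vertices are not adjacent. We say that two signed graphs are \emph{equivalent} if they can be turned by cancellations into signed graphs that are isomorphic, with order and signs preserved.

\begin{lemma}\label{lem:cancel}
For every pattern $F$ and every signed graph $\Gamma$, the function $k\mapsto t(F,\Gamma[k])$ is a polynomial. Equivalent signed graphs give polynomials with the same constant term.
\end{lemma}

\begin{proof}
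For a vector $x=(x_v)_{v\in V(\Gamma)}$ of non-negative integers, replace each vertex $v$ with an interval of $x_v$ pairwise non-adjacent copies. The number of increasing embeddings of $F$ into the resulting graph is
\[
q_\Gamma(x)=\sum_{\phi}\prod_{v\in V(\Gamma)}\binom{x_v}{|\phi^{-1}(v)|},
\]
where $\phi$ runs over the non-decreasing homomorphisms from $F$ to $\Gamma$. This is a polynomial in $x$. Hence $t(F,\Gamma[k])$ is a polynomial in $k$, and its constant term is the value of $q_\Gamma$ at the vector of signs $\pm1$.

Suppose that $u$ and $v$ are consecutive and have the same neighbourhood. Replacing $(x_u,x_v)$ with $(x_u+x_v,0)$ does not change the blown-up graph. It therefore preserves $q_\Gamma(x)$ for all non-negative integer vectors $x$, and hence for all real vectors $x$. If $u$ and $v$ have opposite signs, we may thus replace both signs with $0$ without changing the value of $q_\Gamma$. Setting $x_u=x_v=0$ in $q_\Gamma$ gives $q_{\Gamma-u-v}$, so a cancellation preserves the constant term.
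\end{proof}

The next lemma is the key step. It is the only place where we use the parity of the number of edges.

\begin{lemma}\label{lem:identity}
Let $H$ be a graph with an even number of edges. There is a signed graph $\Gamma$ whose positive vertices are the vertices of $H$ such that $\Gamma$ and $\Gamma+H$ are equivalent.
\end{lemma}

\begin{proof}
Suppose first that $H$ is complete, so that it has $4l$ or $4l+1$ vertices for some $l\geq0$. Name $4l$ of them $a_1,b_1,\dots,a_{2l},b_{2l}$. Introduce negative vertices $u_i$ and $v_i$ for $i\in[2l]$, and use the order
\[
a_1<u_1<b_1<v_1<a_2<u_2<b_2<v_2<\dots<a_{2l}<u_{2l}<b_{2l}<v_{2l}.
\]
If $H$ has one more vertex, we put it first. Let $W_i$ be the set of positive vertices that precede $a_i$, and define the edge sets
\[
X_i=\{a_ib_i\}\cup\{a_iw:w\in W_i\},\quad Y_i=\{b_iw:w\in W_i\},\quad Z_i=\{a_iv_i\}\cup\{u_iw:w\in W_i\}.
\]
The sets $X_i$ and $Y_i$ partition $E(H)$. Let $\Gamma$ consist of all $Z_i$, the sets $X_i$ with $i$ odd, and the sets $Y_i$ with $i$ even. Then $\Gamma+H$ consists of all $Z_i$, the sets $X_i$ with $i$ even, and the sets $Y_i$ with $i$ odd.

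In either graph, we process the indices $i$ in decreasing order. Each step will leave no edges between $\{a_i,u_i,b_i,v_i\}$ and earlier vertices. Thus, when we reach $i$, these four vertices have no neighbours after $v_i$. There are two cases.
\begin{itemize}
\item Suppose that the graph uses $X_i$. Then $b_i$ and $v_i$ both have neighbourhood $\{a_i\}$, and we cancel them. After this, $a_i$ and $u_i$ both have neighbourhood $W_i$, and we cancel them as well.
\item Suppose that the graph uses $Y_i$. Then $u_i$ and $b_i$ both have neighbourhood $W_i$, and we cancel them. This leaves the isolated edge $a_iv_i$.
\end{itemize}
The second case occurs exactly $l$ times in each of $\Gamma$ and $\Gamma+H$. Both graphs are therefore reduced to $l$ disjoint edges placed one after another, each with a positive left end and a negative right end. This proves the lemma for complete graphs.

For the general case, we use induction on the number of vertices, allowing isolated vertices. Suppose that $a$ and $b$ are distinct non-adjacent vertices of $H$. Let $H^*$ be obtained by replacing them with a single vertex $z$ whose neighbourhood is $N_H(a)\triangle N_H(b)$. Then $H^*$ has an even number of edges, and by induction there is a suitable signed graph $\Gamma^*$ for $H^*$. Let $A$ be the neighbourhood of $z$ in $\Gamma^*$. We form $\Gamma$ by replacing $z$ with three consecutive vertices $a<u<b$, of which $u$ is negative, with neighbourhoods
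\[
N_\Gamma(a)=A,\qquad N_\Gamma(u)=N_\Gamma(b)=A\triangle N_H(a).
\]
In $\Gamma$, we can cancel $u$ and $b$, which leaves $\Gamma^*$ with $a$ in the role of $z$. In $\Gamma+H$, we can cancel $a$ and $u$. The vertex $b$ has neighbourhood $A\triangle N_H(a)\triangle N_H(b)$ in this graph, so what remains is $\Gamma^*+H^*$ with $b$ in the role of $z$. Since $\Gamma^*$ and $\Gamma^*+H^*$ are equivalent, so are $\Gamma$ and $\Gamma+H$.
\end{proof}

The two lemmas give pairs of graphs whose pattern counts have equal constant terms. It remains to make these constant terms zero.

\begin{proof}[Proof of Proposition \ref{prop:counts}]
The \emph{concatenation} $GG'$ of two ordered graphs is their disjoint union, with all of $G$ placed before $G'$. Consider formal rational linear combinations, possibly infinite, of the patterns and the graph without vertices. They form a ring under concatenation, with the graph without vertices as its unit. For an ordered graph $G$, let
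\[
T(G)=1+\sum_Ft(F,G)\,F.
\]
An increasing embedding of $F$ into $GG'$ splits $F$ into an initial and a final segment with no edges between them. Hence $T(GG')=T(G)T(G')$.

Take $\Gamma$ from Lemma \ref{lem:identity}. Let $G_k$ be the concatenation of $k$ copies of $\Gamma[k]$, and let $G'_k$ be obtained by replacing the first copy with $(\Gamma+H)[k]$. As the vertices of $H$ are positive, $G_k+G_k'$ is a copy of $H$. By the binomial theorem,
\begin{equation}\label{eq:series}
T(G_k')=T\big((\Gamma+H)[k]\big)\sum_{j\geq0}\binom{k-1}{j}\big(T(\Gamma[k])-1\big)^j.
\end{equation}
Only the terms with $j\leq|V(F)|$ contribute to the coefficient of a given pattern $F$. By Lemma \ref{lem:cancel}, this coefficient is therefore a polynomial in $k$. By the same lemma, substituting $k=0$ into the coefficients of $T((\Gamma+H)[k])$ and of $T(\Gamma[k])$ gives the same series $T_0$. The right hand side of \eqref{eq:series} then becomes
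\[
T_0\sum_{j\geq0}(-1)^j(T_0-1)^j=1.
\]
Thus $t(F,G_k')$ has zero constant term for every pattern $F$. The same argument applies to $G_k$, with $\Gamma$ in place of $\Gamma+H$.
\end{proof}

\section{Algebraic codes}\label{sec:algebraic}

We begin with Theorem \ref{thm:recurrence}. We use the following classical consequence of Weyl's equidistribution theorem \cite{weyl}. For any finite set of real polynomials in one variable with zero constant term and any $\e>0$, there is an integer $k\geq1$ such that $\|p(k)\|<\e$ for every polynomial $p$ in the set. The application of Ramsey's theorem below extends the one that Alon used for linear codes.

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
Replacing $x_e$ with $1-x_e$ for each edge $e$ of $G_0$ does not increase degrees, so we may assume that $G_0$ has no edges. We may also assume that each $P_i$ is multilinear and has zero constant term. Its monomials then correspond to non-empty sets of at most $s$ edges.

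Let $\mathcal F$ be the finite set of patterns with at most $s$ edges, and take $G_k$ and $G_k'$ from Proposition \ref{prop:counts}. For every $\alpha\in(\R/\Z)^{[m]\times\mathcal F}$, Weyl's theorem gives $k\geq1$ such that
\begin{equation}\label{eq:weyl}
\Big\|\sum_{F\in\mathcal F}\alpha_{i,F}\,t(F,G_k)\Big\|<\frac\e2\quad\text{and}\quad\Big\|\sum_{F\in\mathcal F}\alpha_{i,F}\,t(F,G'_k)\Big\|<\frac\e2\qquad\text{for all }i\in[m].
\end{equation}
For fixed $k$, this is an open condition on $\alpha$. By compactness, we can always take $k\leq K$, where $K$ depends only on $H$, $s$, $m$ and $\e$. Let $M$ be an upper bound for the number of vertices of $G_1,\dots,G_K$, and partition $\R/\Z$ into finitely many intervals of length at most $\e2^{-M^2-1}$.

For $i\in[m]$ and $F\in\mathcal F$, every subset of $[n]$ of size $|V(F)|$ carries a unique order-preserving copy of $F$. We color the subset with the interval that contains the coefficient of the corresponding monomial in $P_i$. If $n$ is large enough, then by Ramsey's theorem there is a set $U\subset[n]$ of size $M$ that is monochromatic in all of these colorings. Choose $\alpha_{i,F}$ in the interval that occurs on $U$, or arbitrarily if $|V(F)|>M$. There are fewer than $2^{M^2}$ monomials supported on $U$, so every graph $G$ with all its edges inside $U$ satisfies
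\[
\Big\|P_i(G)-\sum_{F\in\mathcal F}\alpha_{i,F}\,t(F,G)\Big\|\leq\frac\e2\qquad\text{for all }i\in[m].
\]
To finish, choose $k\leq K$ as in \eqref{eq:weyl}, and place $G_k$ and $G_k'$ inside $U$ by the same increasing map.
\end{proof}

A dense subspace is defined by a bounded number of equations. This fails for varieties of higher degree, as the system $x_1x_2=x_1x_3=\dots=x_1x_N=0$ shows. To deduce Theorem \ref{thm:main}, we prove that a dense variety nevertheless \emph{contains} a non-empty set defined by a bounded number of equations.

For this, we use the non-classical polynomials of Tao and Ziegler \cite{tz}. Identifying $\F_2^N$ with $\{0,1\}^N$, a \emph{non-classical polynomial of degree at most $s$} is a function $R\colon\F_2^N\to\R/\Z$ of the form
\begin{equation}\label{eq:nonclassical}
R(x)=\alpha+\sum_{\substack{S\subset[N]\\1\leq|S|\leq s}}\frac{a_S}{2^{s+1-|S|}}\prod_{i\in S}x_i,\qquad\alpha\in\R/\Z,\quad a_S\in\Z.
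\end{equation}
An ordinary polynomial $P$ over $\F_2$ corresponds to the non-classical polynomial $P/2$. We write $e(x)=e^{2\pi ix}$, and for $\omega\in\{0,1\}^\ell$ and $h\in(\F_2^N)^\ell$, we write $\omega\cdot h=\sum_j\omega_jh_j$. The following statement combines the polynomial regularity lemma and the near-orthogonality theorem of Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{bfhhl}, applied to the affine forms $x+\omega\cdot h$.

\begin{theorem}\label{thm:regularity}
For all $s,m,\ell\in\N$ and every function $\eta\colon\N\to(0,1)$, there is $C$ such that the following holds for all $N$. Any $m$ non-classical polynomials of degree at most $s$ on $\F_2^N$ are functions of some non-classical polynomials $R_1,\dots,R_c$ of degree at most $s$, where $c\leq C$, with the following property. For all integers $\lambda_{i,\omega}$, the function
\[
\Phi(x,h)=\sum_{i=1}^c\sum_{\omega\in\{0,1\}^\ell}\lambda_{i,\omega}R_i(x+\omega\cdot h)
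\]
is either constant or satisfies $|\E_{x,h}\,e(\Phi(x,h))|\leq\eta(c)$.
\end{theorem}

The proof of the next lemma passes from a property of most points of a level set to a property of all its points by completing cubes. This idea goes back to Green and Tao \cite{gt} and to Kaufman and Lovett \cite{kl}.

\begin{lemma}\label{lem:subvariety}
For all $s\in\N$ and $\delta>0$, there is $C$ such that every variety $V\subset\F_2^N$ of degree $s$ and density at least $\delta$ contains a non-empty common level set of at most $C$ non-classical polynomials of degree at most $s$.
\end{lemma}

\begin{proof}
Write $\mu$ for density in $\F_2^N$, and let $I$ be the space of polynomials over $\F_2$ of degree at most $s$ that vanish on $V$. Fix $m$ with $2^{-m}\leq2^{-s-2}\delta$. A point outside $V$ is a zero of exactly half of the elements of $I$. By choosing at random, we therefore find $m$ elements of $I$ whose common zero set $V'\supset V$ satisfies $\mu(V'\setminus V)\leq2^{-s-2}\mu(V')$.

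Apply Theorem \ref{thm:regularity} to these $m$ polynomials with $\ell=2s+1$ and a function $\eta$ that decreases sufficiently fast in terms of $s$. The set $V'$ is a union of level sets of $(R_1,\dots,R_c)$, so there is a non-empty level set $B$ with
\begin{equation}\label{eq:almost}
\mu(B\setminus V)\leq2^{-s-2}\mu(B).
\end{equation}
We claim that $B\subset V$. If not, there is $P\in I$ for which $A=\{x\in B:P(x)=1\}$ is non-empty.

We first show that $A$ cannot be very small. By \eqref{eq:nonclassical}, each equation defining $B$ says that $2^s$ divides $Z(x)$ for some polynomial $Z$ of degree at most $s$ with non-negative integer coefficients. By Lucas's theorem, this means that $\binom{Z(x)}{2^j}$ is even for $0\leq j<s$. The function $\binom{Z(x)}{2^j}$ is integer-valued on $\{0,1\}^N$ and has degree at most $s2^j$, so it agrees there with a multilinear polynomial of degree at most $s2^j$ with integer coefficients. It follows that $1_A$ has degree at most $cs2^s+s$ over $\F_2$. As $1_A$ is not identically zero, the minimum distance of the Reed--Muller code gives
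\[
\mu(B)\geq\mu(A)\geq\gamma:=2^{-cs2^s-s}.
\]

Next, we count cubes in $B$. For $x,y\in\F_2^N$, let $w(x,y)$ be the probability, over a uniformly random $h\in(\F_2^N)^s$, that $x+\omega\cdot h$ and $y+\omega\cdot h$ lie in $B$ for all $\omega\in\{0,1\}^s$. By Fourier expansion, $1_B$ is an average of functions $\zeta\,e(\sum_i\lambda_iR_i)$ with $|\zeta|=1$ and $\lambda_i\in\Z$. Hence $w$ is an average of functions $\zeta\,\E_h\,e(\Psi(x,y,h))$, where $\Psi$ is an integer combination of the functions $R_i(x+\omega\cdot h)$ and $R_i(y+\omega\cdot h)$. For each of these,
\[
\E_{x,y}\big|\E_h\,e(\Psi(x,y,h))\big|^2=\E_{x,y,h,h'}\,e\big(\Psi(x,y,h)-\Psi(x,y,h')\big).
\]
The difference on the right has the form considered in Theorem \ref{thm:regularity}, with the $2s+1$ directions $x+y$, $h$ and $h'$. If it is not constant, the right hand side is at most $\eta=\eta(c)$. If it is constant, then it is zero, as we see by taking $h=h'$. In that case, $\Psi(x,y,h)=\Psi(x,y,0)$, which is constant for $(x,y)\in B\times B$. Since $w$ is real and vanishes outside $B\times B$, there is a real number $w_0$ such that
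\begin{equation}\label{eq:flat}
\E|w-w_01_{B\times B}|\leq\sqrt\eta.
\end{equation}
Repeated applications of the Cauchy--Schwarz inequality give $\E w\geq\mu(B)^{2^{s+1}}$. Thus $w_0\geq\gamma^{2^{s+1}}/2$ if $\eta$ is small enough.

Finally, the values of $P$ at the points $x+\omega\cdot h$ with $\omega\in\{0,1\}^{s+1}$ sum to zero. Hence, if such a cube lies in $B$ and $x\in A$, then $x+\omega\cdot h\in A$ for some $\omega\neq0$. By an invertible linear change of the directions, all non-zero $\omega$ play the same role. The union bound therefore yields
\[
\E[w1_{A\times B}]\leq2^{s+1}\E[w1_{A\times A}].
\]
By \eqref{eq:flat}, this implies that
\[
w_0\,\mu(A)\big(\mu(B)-2^{s+1}\mu(A)\big)\leq2^{s+2}\sqrt\eta.
\]
Since $A\subset B\setminus V$, it follows from \eqref{eq:almost} that the left hand side is at least $w_0\gamma^2/2$. As $\gamma$ depends only on $s$ and $c$, this is a contradiction for a suitable function $\eta$.
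\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta>0$, and let $\calC\subset\F_2^{K_n}$ be a variety of degree $s$ and density at least $\delta$. By Lemma \ref{lem:subvariety}, it contains a non-empty common level set $B$ of at most $C$ non-classical polynomials of degree at most $s$, where $C$ does not depend on $n$. By \eqref{eq:nonclassical}, these are real polynomials of degree at most $s$ taken modulo $1$, and each of them takes its values in a single coset of $2^{-s}\Z/\Z$. If $n$ is large, we can apply Theorem \ref{thm:recurrence} with $\e=2^{-s}$ and any $G_0\in B$. The two resulting graphs lie in $B$, so $\calC$ is not an $H$-code.
\end{proof}

\section{Clique codes}\label{sec:cliques}

We first solve a version of the problem for tensors. The proof uses the Gaussian rounding method that Karger, Motwani and Sudan \cite{kms} developed for graph coloring algorithms. Only the case $k=2$ is needed for Theorem \ref{thm:cliques}.

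\begin{proposition}\label{prop:tensors}
Let $k\geq2$ and $b\geq1$. There is a set $A\subset(\F_2^b)^{\otimes k}$ of density $\Omega(2^{-b/(2^k-1)}/\sqrt b)$ in which no two elements differ by $v^{\otimes k}$ for a non-zero $v\in\F_2^b$.
\end{proposition}

\begin{proof}
For $\alpha=(\alpha_1,\dots,\alpha_k)\in(\F_2^b)^k$, the polynomial $1+\prod_{i}(1+\alpha_i\cdot v)$ has degree at most $k$ in $v$ and zero constant term. As $v_j^2=v_j$, each of its monomials is an entry of $v^{\otimes k}$. The polynomial is thus equal to $L_\alpha(v^{\otimes k})$ for some linear functional $L_\alpha$. If $v\neq0$, then $L_\alpha(v^{\otimes k})=0$ for exactly a $2^{-k}$ proportion of all $\alpha$.

To each tensor $x$, we assign the real unit vector $u_x=2^{-bk/2}((-1)^{L_\alpha(x)})_\alpha$. Say that $x$ and $y$ \emph{conflict} if $x+y=v^{\otimes k}$ for some $v\neq0$. In that case, $\langle u_x,u_y\rangle=2^{1-k}-1$, and so $u_x+u_y$ has length $2^{1-k/2}$.

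Let $g$ be a standard Gaussian vector, let $Q$ be the upper tail function of the standard normal distribution, and define $\tau>0$ by $\exp((2^k-1)\tau^2/2)=2^b$. Each tensor lies in $A'=\{x:\langle g,u_x\rangle\geq\tau\}$ with probability $Q(\tau)$. If both members of a conflicting pair lie in $A'$, then $\langle g,u_x+u_y\rangle\geq2\tau$. This has probability
\[
Q(2^{k/2}\tau)\leq\exp\big(-(2^k-1)\tau^2/2\big)Q(\tau)=2^{-b}Q(\tau),
\]
where we used that $Q(z)\exp(z^2/2)$ is decreasing. There are fewer than $2^{b-1}$ times as many conflicting pairs as there are tensors. Deleting one member of each conflicting pair in $A'$ therefore leaves a set of expected density at least
\[
\frac{Q(\tau)}2=\Omega\Big(\frac{\exp(-\tau^2/2)}{1+\tau}\Big)=\Omega\Big(\frac{2^{-b/(2^k-1)}}{\sqrt b}\Big).\qedhere
\]
\end{proof}

The adjacency matrix of a clique is the off-diagonal part of a matrix $vv^T$. If the clique has an even number of vertices, we can recover the diagonal from the degrees. To deal with the remaining cliques, we split the vertex set into blocks.

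\begin{proof}[Proof of Theorem \ref{thm:cliques}]
Fixing the edges at one vertex and averaging shows that $d_\calK(n)$ is non-increasing, so we may assume that $n=b^2$. Partition $[n]$ into blocks $B_1,\dots,B_b$ of size $b$, and identify each block with $[b]$. We use the following linear maps on $\F_2^{K_n}$.
\begin{itemize}
\item Let $\pi(G)$ be the graph on $[b]$ in which $ij$ is an edge if $G$ has an odd number of edges between $B_i$ and $B_j$.
\item Let $\sigma(G)$ be the sum of the graphs $G[B_1],\dots,G[B_b]$, regarded as graphs on $[b]$.
\item Let $\lambda_i(G)$ be the adjacency matrix of $G[B_i]$ over $\F_2$, with the degrees of $G[B_i]$ placed on the diagonal.
\end{itemize}
By \eqref{eq:alon-cliques}, there is a subspace $\mathcal L\subset\F_2^{K_b}$ of codimension at most $b/2$ that contains no clique on at least two vertices. Take $A$ from Proposition \ref{prop:tensors} with $k=2$, choose independent uniformly random matrices $M_1,\dots,M_b\in\F_2^{b\times b}$, and let
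\[
\calC=\{G:\pi(G)\in\mathcal L,\ \sigma(G)\in\mathcal L,\text{ and }\lambda_i(G)\in A+M_i\text{ for all }i\in[b]\}.
\]
The expected density of $\calC$ is at least $2^{-b}\,\Omega(2^{-b/3}/\sqrt b)^b=2^{-n/3-O(\sqrt n\log n)}$.

Suppose that two elements of $\calC$ add up to the clique $K_S$ on a set $S$ with $|S|\geq2$, and write $S_i=S\cap B_i$. The graph $\pi(K_S)\in\mathcal L$ is the clique on the indices $i$ for which $|S_i|$ is odd, so there is at most one such index. If $|S_i|$ is even, then $\lambda_i(K_S)=1_{S_i}1_{S_i}^T$, and by the choice of $A$, the set $S_i$ is empty. Hence $S$ lies in a single block. But then $\sigma(K_S)\in\mathcal L$ is a clique on $|S|$ vertices, which is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Our proof of Theorem \ref{thm:recurrence} applies Ramsey's theorem to sets of up to $2s$ vertices, so it gives bounds of tower type. The more serious limitation is that the proof must pass from the graphs $\Gamma[k]$ to their formal value at $k=0$. For polynomials, this is done by Weyl's theorem, and we know of no substitute for arbitrary codes. The following coloring version of Question \ref{q:alon} seems to be the natural next step. Theorem \ref{thm:recurrence} confirms it for colorings given by polynomials of bounded degree.

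\begin{conjecture}
For every $r$ and all sufficiently large $n$, every $r$-coloring of $\F_2^{K_n}$ assigns the same color to two graphs whose sum is a copy of $K_4$.
\end{conjecture}

The gap between linear and non-linear codes in Proposition \ref{prop:tensors} widens quickly with $k$. By the Chevalley--Warning theorem, a subspace of $(\F_2^b)^{\otimes k}$ that contains no tensor $v^{\otimes k}$ with $v\neq0$ has density at most $2^{-b/k}$. The exponent $1/k$ for linear codes thus drops to at most $1/(2^k-1)$ for general codes. We do not know whether the exponent $1/3$ in Theorem \ref{thm:cliques} can be lowered further.

For a single forbidden graph, we can only show a constant gap. Let $H$ be the path with two edges. The $n-1$ graphs that consist of one edge at a fixed vertex differ pairwise by copies of $H$, so averaging over their translates gives $d_H(n)\leq1/(n-1)$. On the other hand, adding a copy of $H$ changes exactly two degree parities. Kabatyanskii and Panchenko \cite{kp} showed that for all $n$, there are binary codes of length $n-1$, minimum distance at least $3$ and density $(1-o(1))/n$. Requiring the first $n-1$ degree parities to form a word of such a code shows that $d_H(n)=(1+o(1))/n$. As $\dlin_H(n)$ is a power of two, the ratio $d_H(n)/\dlin_H(n)$ is at least $2-o(1)$ when $n=2^j+2$. This answers Versteegen's question in the negative, and Theorem \ref{thm:cliques} suggests asking for much more.

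\begin{question}
Are there a graph $H$ and a constant $c>0$ such that $d_H(n)\geq n^c\,\dlin_H(n)$ for infinitely many $n$?
\end{question}

\end{document}
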